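\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\Hatt}{H_X^{\mathrm{att}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Critical $L$-values at hypergeometric conifold points]{Critical $L$-values at the thirteen hypergeometric conifold points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuang and Tseng express the periods of a threefold over $\Q$ with $h^{3,0}=1$ through two critical $L$-values of a weight-four newform. They assume an algebraic projector and a correspondence with the motive of that newform, both over $\Q$. We prove their comparison unconditionally for the conifold fibres of the mirrors of all thirteen one-parameter Calabi--Yau complete intersections in weighted projective space, and for three non-rigid rank-two attractors. The general step is a descent theorem. One correspondence over $\Qab$ with a Kuga--Sato threefold of any level, nonzero on the holomorphic form, yields the rank-two splitting, the projector, the newform and an isomorphism of motives over $\Q$. In the absence of complex multiplication, a correspondence over $\C$ suffices. The correspondences are built from Shioda--Inose structures on four pencils of K3 surfaces.
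\end{abstract}

\maketitle

\section{Introduction}

Let $X/\Q$ be a smooth projective threefold whose holomorphic three-forms are spanned by one form $\Omega$. Suppose that $H^{3,0}\oplus H^{0,3}$ is a rational plane, as it is for a rigid Calabi--Yau threefold or at a rank-two attractor. The periods of $\Omega$ are then expected to be those of a weight-four newform $f$ \cite{COES,BKSZ}. Chuang and Tseng \cite[Section 3.2]{CT} derive this in an exact form from two further hypotheses. The projector onto the plane must be algebraic over $\Q$, and a cycle over $\Q$ must map the motive of $f$ nontrivially to the plane. In general these are instances of the Hodge and Tate conjectures. They are verified in \cite{CT} for one threefold, the Fermat point of the mirror sextic, where $f$ has complex multiplication.

We first weaken the hypotheses for every $X$. Theorem~\ref{main} assumes only a correspondence from $X$ to some Kuga--Sato threefold that does not kill $\Omega$. It may be defined over $\Qab$, or over $\C$ if the plane has no complex multiplication. The rational plane, the projector, the newform and the cycle over $\Q$ all become conclusions. Proposition~\ref{pencil} produces such a correspondence from a K3 fibration with congruence monodromy.

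We then remove the hypotheses for a complete class. Thirteen families of smooth Calabi--Yau complete intersections in weighted projective spaces have $h^{1,1}=1$, and each has a hypergeometric mirror with one conifold fibre. Theorem~\ref{examples} proves the comparison for all thirteen fibres. It also treats the attractor points of the operators AESZ~115, 145 and 155. Corollary~\ref{values} deduces that $L(f,j)/F_j(1)$ is rational for $j=1,2,3$, where $F_j(1)$ are the values of the Frobenius solutions at the conifold point. These ratios were studied numerically by Zudilin \cite{Zud}.

The Galois representations of the conifold fibres are known to be modular \cite{LTYZ,GLRT}. B\"onisch, Klemm, Scheidegger and Zagier \cite{BKSZ} compared their periods numerically and constructed the correspondence for the fibre of level $8$. B\"onisch \cite{Bon} and B\"onisch, Golyshev and Klemm \cite{BGK} proved identities of periods for the quintic and most of the other families by fibering into K3 surfaces, and \cite{BGK} leaves the correspondences to future work. The idea of the fibrations in Section~\ref{congruence} is theirs; see also \cite{DM}. That method does not directly apply to the fibre $X_{6,6}$ of level $216$, and we know of no earlier comparison for it. Our treatment was suggested by Zagier's interpolation of the Ap\'ery numbers \cite{Zag}. For the three attractors, which belong to the class studied in \cite{BEKK}, the splitting of the Hodge structure is proved in \cite[Theorem 1.2]{GGKP}. Splitting and Galois modularity at other attractors are treated in \cite{CS,Dum}.

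We do not prove the comparison for an arbitrary $X$. Nor do we reach the fourteenth hypergeometric operator, which is not the mirror of one of these smooth complete intersections.

Section~\ref{prelim} fixes conventions and the pencils. Section~\ref{comparisons} proves the descent theorem and the criterion for K3 fibrations. Section~\ref{conifolds} constructs the correspondences and derives the special values. Section~\ref{conclusion} records what remains open.

\section{Preliminaries and normalizations}\label{prelim}

\subsection{Correspondences and holomorphic forms}

Cycles have rational coefficients, and motives are taken modulo homological equivalence. For a smooth projective threefold $X$ put
\[
\Hatt=H^3(X,\Q)\cap(H^{3,0}\oplus H^{0,3}),
\]
and let $Q$ denote the cup product on $H^3$. A correspondence between threefolds is a cycle of codimension three on their product. A component that dominates both sides acts on holomorphic three-forms by pullback and trace, and the other components act by zero. We therefore speak of holomorphic forms on any variety, meaning those on a smooth projective model. A rational form of top degree is holomorphic in this sense exactly when it is square integrable.

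Let $V$ be smooth and projective over $k\subset\C$. The class of a cycle on $V_\C$ is the class of a cycle over $\bar k$, by specialization. The group $\operatorname{Gal}(\bar k/k)$ acts on the $\Q$-space of these classes with open stabilizers, compatibly with its action on $\ell$-adic cohomology. A fixed class is represented over $k$, by averaging.

\subsection{Kuga--Sato threefolds and critical periods}

For $N\ge3$ let $W_N$ be a smooth projective model over $\Q$ of the fibre square of the universal elliptic curve with full level-$N$ structure. The Weil pairing makes it a scheme over $\Q(\mu_N)$. We use the following facts \cite{Del,Sch,Rib}.
\begin{enumerate}
\item[(a)] The group $\mathrm{GL}_2(\mathbb A_f)$ acts on $\varinjlim H^{3,0}(W_N)$ through correspondences over $\Q$. This representation is the direct sum of the irreducible representations $\pi_g$ generated by the weight-four newforms $g$.
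\item[(b)] A newform $g$ with coefficient field $K_g$ has a motive $M_g=(W_n,e_g,0)$ over $\Q$, on which $K_g$ acts. Its cohomology lies in degree three, has types $(3,0)$ and $(0,3)$, and has dimension two over $K_g$. The $(3,0)$ part is spanned by the new vectors of the conjugates of $g$.
\item[(c)] The representation $M_{g,\ell}\otimes\overline{\Q}_\ell$ is the sum, over the embeddings of $K_g$, of the Galois representations of the conjugates of $g$. These are two-dimensional, irreducible and pairwise non-isomorphic.
\end{enumerate}

\begin{lemma}\label{newvector}
For $0\ne\phi\in H^{3,0}(W_N)$ there are a newform $g$ and a correspondence $T$ over $\Q$ from $W_N$ to $W_n$ with $e_gT_*\phi\ne0$.
\end{lemma}

\begin{proof}
Choose $g$ so that $\phi$ has a nonzero component in $\pi_g$. The trace to level $n$ followed by $e_g$ respects the decomposition in (a) and is nonzero on $\pi_g$. By irreducibility it does not kill every translate of that component.
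\end{proof}

Let $f$ be a rational newform of weight four and trivial nebentypus. Let $\omega_f$ be the generator of $F^3M_{f,\mathrm{dR}}$ given by $(2\pi i)^3f(\tau)\,d\tau\wedge dz_1\wedge dz_2$. By \cite[Section 2.2]{CT}, two explicit modular symbols $s_0,s_\chi$ form a basis of $M_{f,B}^\vee$, and
\begin{equation}\label{column}
\begin{pmatrix}s_0(\omega_f)\\ s_\chi(\omega_f)\end{pmatrix}
=-2\begin{pmatrix}L(f,3)\\ 2iL(f,\chi_{-4},3)\end{pmatrix}.
\end{equation}
Both $L$-values are real and nonzero. The symbols supported on the imaginary axis show that $(2\pi i)^{3-j}L(f,j)$ is a period of $\omega_f$ over a rational cycle for $j=1,2,3$.

\begin{definition}
A holomorphic three-form $\phi$ on a threefold over $\Qab$ is \emph{visible} if $Z_*\phi\ne0$ for some correspondence $Z$ over $\Qab$ to some $W_N$.
\end{definition}

The forms that are not visible make up a complex subspace, and all correspondences over $\Qab$ preserve invisibility. This gives two rules, for maps and actions defined over $\Qab$.
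\begin{enumerate}
\item[(V1)] If $\pi$ is a dominant rational map of threefolds, then $\phi$ is visible if and only if $\pi^*\phi$ is. Indeed, $\pi_*\pi^*=\deg\pi$.
\item[(V2)] If a finite abelian group acts, then $\phi$ is visible if and only if one of its eigencomponents is.
\end{enumerate}

Let $\cF$ be the field of modular functions for congruence subgroups whose Fourier coefficients lie in a cyclotomic field. It is the union of the function fields of the modular curves of full level \cite[Section 6.2]{Shi}. It contains every quotient of weight zero formed from the functions $\eta(m\tau)$, $m\in\Q_{>0}$.

\subsection{Elliptic and K3 pencils}\label{blocks}

A \emph{block} is a pair $(a,b)$ of positive integers, to which we attach
\[
\sigma_{a,b}(u)=\frac{(a+b)^{a+b}}{a^ab^b}\,u^a(1-u)^b .
\]
Its only critical point outside $\{0,1\}$ is nondegenerate and has value $1$. For a block $(m,m)$ we often use $V=2u-1$, so that $\sigma_{m,m}=(1-V^2)^m$. Given $r$ blocks, put
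\[
\Psi=\prod_i\sigma_{a_i,b_i}(u_i),\qquad \nu=\bigwedge_i\frac{du_i}{u_i(1-u_i)} .
\]
The level set $\Psi=t$ in $(\mathbb A^1\setminus\{0,1\})^r$ carries the form $\nu/d\log\Psi$. Integrate $\nu/(1-t/\Psi)$ over a small torus and take the residue in $u_1$. This shows that for small $t$ the form has the period
\begin{equation}\label{torus}
(2\pi i)^{r-1}\sum_{n\ge0}\prod_i\binom{(a_i+b_i)n}{a_in}\,(t/\kappa)^n ,
\end{equation}
where $\kappa$ is the product of the constants in the $\sigma_{a_i,b_i}$.

Two blocks give the following extremal rational elliptic surfaces $E_N(s)$, with forms $\omega_s$.
\[
\begin{array}{cccc}
\toprule
N&\text{blocks}&\alpha&\text{fibres at }s=0,1,\infty\\ \midrule
1&(2,1),(3,3)&1/6&I_1,\ I_1,\ II^*\\
2&(1,1),(2,2)&1/4&I_2,\ I_1,\ III^*\\
3&(1,1),(2,1)&1/3&I_3,\ I_1,\ IV^*\\
4&(1,1),(1,1)&1/2&I_4,\ I_1,\ I_1^*\\ \bottomrule
\end{array}
\]
The series in \eqref{torus} is ${}_2F_1(\alpha,1-\alpha;1;s)$. Write $A\approx B$ if $A/B$ is locally bounded below by a positive constant and above by a power of a logarithm. The $L^2$ norm on the fibres satisfies
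\begin{equation}\label{normE}
\|\omega_s\|\approx1\ \text{ near each finite }s,\qquad \|\omega_s\|\approx|s|^{-\alpha}\ \text{ near }\infty .
\end{equation}

Adding a block $(1,1)$ gives surfaces $K_N(y)$ with forms $\omega_y$. The surface $K_N(y)$ is the base change of $E_N$ along $s=y/(1-V^2)$. For general $y$ it has fibres $I_{2N},I_1,I_1$ and two copies of the additive fibre. So it is a K3 surface, of Picard number at least $2+(2N-1)+2(9-N)=19$. By Clausen's formula the series in \eqref{torus} is
\begin{equation}\label{clausen}
{}_3F_2(\tfrac12,\alpha,1-\alpha;1,1;y)={}_2F_1(\alpha,1-\alpha;1;\lambda)^2,\qquad y=4\lambda(1-\lambda).
\end{equation}

\begin{lemma}\label{symsquare}
Over a smooth connected complex curve, let $K$ be a family of K3 surfaces of Picard number at least $19$ and $E$ a non-isotrivial family of elliptic curves. Let $\omega$ and $\omega'$ be holomorphic sections of $H^{2,0}(K)$ and $\Sym^2H^{1,0}(E)$. Suppose that a nonzero period of $\omega$ is a constant multiple of a period of $\omega'$. Then the transcendental variation $\mathbb T$ of $K$ admits an isomorphism of rational variations $\theta\colon\mathbb T\to\Sym^2H^1(E)$ taking $\omega$ to a constant multiple of $\omega'$.
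\end{lemma}

\begin{proof}
Scale $\omega'$ so that the two periods agree. The local system $\Sym^2H_1(E)$ is irreducible. Hence integration of $\omega'$ identifies it with the local system $\Lambda$ of germs spanned over $\Q$ by the continuations of the common period. Integration of $\omega$ maps $\mathbb T^\vee$, of rank at most three, onto a local system containing $\Lambda$. So it identifies $\mathbb T^\vee$ with $\Lambda$. The resulting map $\theta$ sends $\omega$ to $\omega'$. It respects $F^1$ because $F^1$ is generically spanned by the form and its derivative.
\end{proof}

Applied to \eqref{clausen}, the lemma gives $\|\omega_y\|=c\|\omega_\lambda\|^2$ with $c$ constant. Therefore
\begin{equation}\label{normK}
\|\omega_y\|\approx1\ \text{ near each finite }y,\qquad \|\omega_y\|\approx|y|^{-\alpha}\ \text{ near }\infty .
\end{equation}

For $N=2,3,4$ the classical parametrization \cite{Mai} is
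\begin{equation}\label{haupt}
y=\frac{4h_N}{(1+h_N)^2},\qquad h_N=N^{6/(N-1)}\Bigl(\frac{\eta(N\tau)}{\eta(\tau)}\Bigr)^{24/(N-1)} .
\end{equation}
It turns \eqref{clausen} into the weight-two form $q\,d\log h_N/dq$ on $\Gamma_0(N)$, where $q=e^{2\pi i\tau}$.

We need one more pencil. Write $[x]=x+x^{-1}$, and let $K_F(y)$ be the Fermi surface $[x_1]+[x_2]+[x_3]=y$ with its residue form. For general $y$ it is birational to a K3 surface of Picard number $19$. Put
\begin{equation}\label{fermi}
y=[w],\qquad w=\Bigl(\frac{\eta(2\tau)\eta(12\tau)}{\eta(4\tau)\eta(6\tau)}\Bigr)^6 .
\end{equation}
Then its torus period is a constant multiple of $\eta(2\tau)\eta(4\tau)\eta(6\tau)\eta(12\tau)$, a form of weight two on $\Gamma_0(24)$ \cite{PS,Beu}.

\section{Period comparisons}\label{comparisons}

In the next two subsections $X/\Q$ is a smooth projective geometrically connected threefold with $h^{3,0}=1$, and $\Omega$ generates $H^0(X,\Omega^3_{X/\Q})$.

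\subsection{Algebraic projectors}

The following lemma adapts two arguments of \cite[Section 3.1]{CT}.

\begin{lemma}\label{projector}
Let $Z$ be a correspondence over $\C$ from $X$ to $W_N$ with $Z_*\Omega\ne0$. Then $\dim\Hatt=2$. There is a correspondence $p$ over $\Q$ that acts as the orthogonal projector onto $\Hatt$ in degree three and as zero in other degrees.
\end{lemma}

\begin{proof}
We may take $Z$ over $\overline\Q$. By Lemma~\ref{newvector}, some $u=e_gTZ$ satisfies $u\Omega\ne0$. It acts as zero outside degree three. In degree three it is a rational Hodge morphism to a structure of types $(3,0)$ and $(0,3)$, and it is nonzero on $\Omega$ and $\overline\Omega$. So its kernel is a rational subspace with complexification $H^{2,1}\oplus H^{1,2}$. The orthogonal complement of this kernel is $\Hatt$, which is therefore a plane.

The alternating form $Q(ux,uy)$ equals $d\,Q(x,y)$ on $\Hatt$ for some $d\in\Q$. We have $d\ne0$ because $Q(u\Omega,\overline{u\Omega})\ne0$. Hence $p=d^{-1}\,{}^tu\circ u$ has the required action.

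Consider a Galois conjugate of $p$. In de Rham cohomology it has rank two, vanishes outside degree three and fixes $\Omega$. As a rational Hodge morphism it also fixes $\overline\Omega$, and its rank then forces it to kill $H^{2,1}\oplus H^{1,2}$. So the class of $p$ is Galois invariant and is represented over $\Q$.
\end{proof}

Put $M_X=(X,p,0)$. Thus $M_{X,B}=\Hatt$.

\subsection{Descent and the canonical comparison}

\begin{theorem}\label{main}
Let $Z$ be a correspondence over $\C$ from $X$ to some $W_N$ with $Z_*\Omega\ne0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $Z$ is defined over $\Qab$, so that $\Omega$ is visible.
\item[(ii)] The Hodge structure $\Hatt$ has endomorphism algebra $\Q$.
\end{enumerate}
Then there are a unique rational newform $f$ of weight four and trivial nebentypus and a unique isomorphism of motives over $\Q$
\[
\Phi\colon M_f\xrightarrow{\ \sim\ }M_X\qquad\text{with}\qquad\Phi_{\mathrm{dR}}(\omega_f)=\Omega .
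\]
Identify $M_{f,B}$ with $\Q^2$ by $(s_0,s_\chi)$. For every linear map $\mathcal B\colon H^3(X,\Q)\to\Q^m$,
\begin{equation}\label{comparison}
\mathcal B_\C(\Omega)=-2\,\mathcal B\,\Phi_B\begin{pmatrix}L(f,3)\\ 2iL(f,\chi_{-4},3)\end{pmatrix}.
\end{equation}
\end{theorem}

The hypotheses of the main theorem of \cite{CT} imply (i): transpose the projected cycle.

\begin{proof}
We first reduce (ii) to (i). Take $g$ as in the proof of Lemma~\ref{projector}, and let $\mathcal H\ne0$ be the space of morphisms $M_X\to M_g$ over $\overline\Q$. It is a vector space over $K_g$. The Hodge structure $\Hatt$ is simple with endomorphism algebra $\Q$, so the evaluation map $\Hatt\otimes\mathcal H\to M_{g,B}$ is injective. Hence $\dim_{K_g}\mathcal H=1$. Both motives and the action of $K_g$ are defined over $\Q$, so the Galois group acts on $\mathcal H$ through a character with values in $K_g^\times$. Every element of $\mathcal H$ is thus defined over $\Qab$, which gives (i).

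Now let $Z$ be defined over $\Q(\mu_m)$. It is a correspondence over $\Q$ from $X$ to the $\Q$-scheme $W_N\otimes\Q(\mu_m)$, and it does not kill $\Omega$. The forgetful map and a primitive $m$th root of unity, taken from the powers of the Weil pairing, define a rational map from $W_{Nm}$ to this scheme over $\Q$. As the root varies, these maps jointly dominate the scheme. Pulling back along one of them, we may assume that $Z$ is defined over $\Q$.

Lemma~\ref{newvector} now gives a morphism $u\colon M_X\to M_g$ over $\Q$ with $u\Omega\ne0$. It is injective on $\Hatt$. Let $I\subset M_{g,B}$ be its image. Then $I\otimes\overline\Q_\ell$ is a two-dimensional subrepresentation of $M_{g,\ell}\otimes\overline\Q_\ell$, so it is one of the summands in (c). In particular $I$ is stable under $K_g$. But a nonzero $K_g$-subspace of $M_{g,B}$ has a nonzero component at every embedding of $K_g$. Therefore $K_g=\Q$ and $u$ is bijective on cohomology. Put $f=g$. The cup product shows that $\det M_{f,\ell}=\Q_\ell(-3)$, so the nebentypus is trivial. Strong multiplicity one gives the uniqueness of $f$.

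As in Lemma~\ref{projector}, ${}^tu\circ u$ is a nonzero rational multiple of $p$. So a multiple of $p\circ{}^tu\circ e_f$ is inverse to $u$. Since $u_{\mathrm{dR}}\Omega\in\Q^\times\omega_f$, a rational multiple $\Phi$ of this inverse sends $\omega_f$ to $\Omega$. A morphism that kills $\omega_f$ also kills $\overline\omega_f$ and is zero, so $\Phi$ is unique. Finally, $\Phi$ commutes with the comparison isomorphisms, and \eqref{column} gives \eqref{comparison}.
\end{proof}

\subsection{Modular K3 pencils}

\begin{definition}
A \emph{modular pencil} is a family of surfaces $K(y)$ over $\Q$, generically birational to K3 surfaces of Picard number at least $19$, with a holomorphic two-form $\omega_y$ and a nonconstant modular function $y(\tau)$ on some $\Gamma_1(n)$. We require that $y(\tau)$ have rational Fourier coefficients, and that some nonzero period of $\omega_{y(\tau)}$ be a meromorphic modular form $\varpi$ of weight two on $\Gamma_1(n)$.
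\end{definition}

By \eqref{haupt} and \eqref{fermi}, the families $K_2,K_3,K_4$ and $K_F$ are modular pencils.

\begin{proposition}\label{pencil}
Let $K$ be a modular pencil. Let $C/\Qab$ be a curve whose function field is a finite extension of $\Qab(y(\tau))$ inside $\cF$. Then every nonzero holomorphic three-form on $K\times_yC$ is visible.
\end{proposition}

\begin{proof}
Take $n\ge4$. Let $B/\Q$ be the model of $Y_1(n)$ whose functions are those with rational Fourier coefficients. It is geometrically connected and carries a universal elliptic curve $E$. Remove finitely many points so that $K$ pulls back to a smooth family of K3 surfaces. The form $\varpi\,dz_1\wedge dz_2$ on $E^2$ has the period $\varpi$. So Lemma~\ref{symsquare} gives an isomorphism $\theta\colon\mathbb T\to\Sym^2H^1(E)$ over $B_\C$.

Choose $\tau_0$ with $y(\tau_0)$ transcendental. Evaluation at $\tau_0$ embeds $\Q(B)$ in $\C$. Let $K_0$ and $E_0$ be the fibres there. The curve $E_0$ has no complex multiplication. Thus $\mathbb T_{\tau_0}$ is simple, is the transcendental part $T(K_0)$, and has endomorphism algebra $\Q$.

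Every complex K3 surface of Picard number $19$ has a Shioda--Inose structure \cite[Corollary 6.4]{Mor}. So there are an abelian surface $A$ and an algebraic correspondence inducing $T(K_0)\simeq T(A)$. The Hodge groups of $A$ and $E_0$ act with finite kernel on $T(A)$ and $\Sym^2H^1(E_0)$, and these Hodge structures are isomorphic. Hence the Hodge group of $A\times E_0$ has Lie algebra $\mathfrak{sl}(H^1(E_0))$. Since $H^1(A)$ has only the types $(1,0)$ and $(0,1)$, it is a sum of two standard representations. So $A$ is isogenous to $E_0^2$. It follows that $\theta_{\tau_0}$, extended by zero, is the class of a cycle on $K_0\times E_0^2$.

The algebraic classes in $\operatorname{Hom}(T(K_0),\Sym^2H^1(E_0))$ form the line $\Q\theta_{\tau_0}$. The absolute Galois group of $\Q(B)$ acts on this line through a character with values in $\{\pm1\}$. The geometric subgroup acts by monodromy, hence trivially, because $\theta$ is flat. As $B$ is geometrically connected, the character comes from an extension $k/\Q$ of degree at most two. Thus $\theta$ is represented by a cycle over $k(B)\subset\Qab(B)$.

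Choose a multiple $N$ of $n$ such that a geometric component $B'$ of the modular curve of level $N$ dominates $C$ over $\Qab$. After base change to $B'$, the closure of our cycle is a correspondence over $\Qab$ from $K\times_yB'$ to $W_N$. A nonzero holomorphic three-form on $K\times_yC$ pulls back to $\omega_y\wedge\beta$, with $\beta$ a nonzero rational one-form on $B'$. Its image is $\theta(\omega_y)\wedge\beta\ne0$. Apply (V1).
\end{proof}

\section{The conifold fibres}\label{conifolds}

\subsection{The threefolds and their holomorphic forms}

A complete intersection of degrees $d_j$ and weights $w_i$ has the mirror family
\[
\sum_{i\in I_j}x_i=1\quad\text{for all }j,\qquad \prod_ix_i^{w_i}=z,
\]
where the sets $I_j$ partition the indices and $\sum_{i\in I_j}w_i=d_j$. Split one of the sums into two partial sums $u$ and $1-u$, and normalize each part. This birational change introduces one block. Repeating it writes the family as $U_t\colon\Psi=t$ with four blocks, where $t=\kappa z$. In each case the first two blocks are those of some $E_N$.
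\[
\begin{array}{lcccr}
\toprule
\text{family}&(\alpha_1,\alpha_2)&N&\text{last two blocks}&\text{level}\\ \midrule
X_{4,2}&(1/4,1/2)&2&(1,1),(1,1)&16\\
X_{4,3}&(1/4,1/3)&2&(1,1),(2,1)&9\\
X_{4,4}&(1/4,1/4)&2&(1,1),(2,2)&32\\
X_{5}&(1/5,2/5)&2&(1,1),(4,1)&25\\
X_{8}&(1/8,3/8)&2&(1,1),(4,4)&128\\
X_{3,2,2}&(1/3,1/2)&3&(1,1),(1,1)&36\\
X_{3,3}&(1/3,1/3)&3&(1,1),(2,1)&27\\
X_{2,2,2,2}&(1/2,1/2)&4&(1,1),(1,1)&8\\ \midrule
X_{6,6}&(1/6,1/6)&1&(3,3),(2,1)&216\\
X_{6,4}&(1/6,1/4)&2&(3,3),(2,1)&144\\
X_{10}&(1/10,3/10)&2&(5,5),(4,1)&200\\
X_{6}&(1/6,1/3)&3&(3,3),(2,1)&108\\
X_{6,2}&(1/6,1/2)&4&(3,3),(2,1)&72\\ \bottomrule
\end{array}
\]
The series \eqref{torus} is ${}_4F_3(\alpha_1,\alpha_2,1-\alpha_2,1-\alpha_1;1,1,1;t)$. The levels are quoted from \cite{LTYZ} and are not used. From now on the name of a family denotes a smooth projective model over $\Q$ of its conifold fibre $U_1$, and $\Omega=\nu/d\log\Psi$.

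Let $(a,b)$ be the last block and $u$ its variable. In the first eight rows, $X$ is the pullback of $K_N$ along
\begin{equation}\label{basemap}
y=1/\sigma_{a,b}(u).
\end{equation}
Call the last five rows \emph{twisted}. Their last two blocks are $(a+1,a+1)$ and $(a,1)$, with variables $V$ and $u$. Put $u'=u(1-V^2)$ and $V'=V/\sqrt{1-u'}$. Then $(1-u')(1-V'^2)=(1-u)(1-V^2)$, and so
\begin{equation}\label{twist}
\begin{aligned}
\sigma_{a,1}(u)(1-V^2)^{a+1}&=\sigma_{a,1}(u')(1-V'^2),\\
\frac{du}{u(1-u)}\wedge\frac{dV}{1-V^2}&=\frac{du'}{u'\sqrt{1-u'}}\wedge\frac{dV'}{1-V'^2}.
\end{aligned}
\end{equation}
Dropping the primes, a twisted $X$ is the quadratic twist by $\sqrt{1-u}$ of the pullback of $K_N$ along \eqref{basemap}.

For $N=2,3,4$ let $Y_N$ be a smooth projective model of the fibre product
\[
E_N(s)\times E_N(s'),\qquad \xi\xi'=-1,\qquad \xi=1-2s,\quad \xi'=1-2s',
\]
and put $\Omega=\omega_s\wedge\omega_{s'}\wedge d\xi/\xi$. The condition $\xi\xi'=-1$ says that $\frac{s}{s-1}\cdot\frac{s'}{s'-1}=-1$. So $Y_N$ is the fibre at $-1$ for the Hadamard square of $\frac1{1-x}\,{}_2F_1(\alpha,1-\alpha;1;\frac{x}{x-1})$. For $N=4,3,2$ these are the nonsingular points $-1/256$, $-1/729$ and $-1/4096$ of AESZ~115, 145 and 155 in \cite[Table 2]{GGKP}.

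\begin{lemma}\label{genus}
On each of these sixteen threefolds, $\Omega$ spans the holomorphic three-forms.
\end{lemma}

\begin{proof}
On $X$, a holomorphic form is $\omega_y\wedge\beta$. Here $\beta$ is a rational one-form in $u$, divided by $\sqrt{1-u}$ in the twisted rows. By \eqref{normK}, square integrability is equivalent to
\[
\operatorname{ord}_0\beta>-1-a\alpha,\qquad \operatorname{ord}_1\beta>-1-b\alpha,\qquad \operatorname{ord}_P\beta>-1\ \text{ at all other }P .
\]
In every row $0<a\alpha\le1$ and $0<b\alpha\le1$. In the untwisted rows this leaves exactly the multiples of $du/u(1-u)$. In the twisted rows $b\alpha\le1/2$, and the orders at $1$ and $\infty$ lie in $\frac12+\mathbb Z$. Both are then at least $-1/2$, which leaves the multiples of $du/u\sqrt{1-u}$. These give $\Omega$, by \eqref{twist}.

On $Y_N$, a holomorphic form is $\omega_s\wedge\omega_{s'}\wedge\beta$. By \eqref{normE}, the form $\beta$ may have simple poles at $\xi=0,\infty$ and no others.
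\end{proof}

\subsection{Congruence parametrizations}\label{congruence}

Write $\doteq$ for equality up to a nonzero constant. We use three substitutions, all defined over $\Qab$.
\begin{equation}\label{subst}
\begin{array}{clll}
(1,1)\colon&2u-1=(g-g^{-1})/2i,&G=g,&P(g)=1,\\
(2,2)\colon&2u-1=(g-g^{-1})/\sqrt{-2},&G=g^2,&P(g)=[g],\\
(2,1)\colon&\sqrt{1-u}=[g]/\sqrt3,&G=g^3,&P(g)=g-g^{-1}.
\end{array}
\end{equation}
In the second row $4u(1-u)=[g^2]/2$, and in the third $u=-[g^3]/(3[g])$. In all three,
\begin{equation}\label{cheb}
\sigma_{a,b}(u)=\frac{[G]^2}4,\qquad \frac{du}{u(1-u)}\doteq\frac{P(g)}{[G]}\,\frac{dg}g .
\end{equation}
In the third row also $du/u\sqrt{1-u}\doteq(g^2-g^{-2})[G]^{-1}dg/g$.

\begin{lemma}\label{covers}
Let $y=4h_2/(1+h_2)^2$. Each of the equations $\sigma_{4,1}(u)=1/y$ and $\sigma_{3,1}(u)=y$ has a solution in $\cF$.
\end{lemma}

\begin{proof}
The function $y$ is a Hauptmodul for the Fricke group of level two, which is generated by
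\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad W=\begin{pmatrix}0&-1\\2&0\end{pmatrix}.
\]
The stabilizers of the points over $y=0,1,\infty$ are generated by conjugates of $T$, $W$ and $WT$. Reduce to $\mathrm{PGL}_2(\mathbb F_5)\simeq S_5$ or to $\mathrm{PGL}_2(\mathbb F_3)\simeq S_4$. Then $T$ becomes a cycle of length $5$ or $3$. Since $2$ is not a square modulo $5$ or $3$, the involution $W$ is odd, hence a transposition. The element $WT$ has order four, hence is a $4$-cycle.

The stabilizer of a letter is therefore a congruence group whose curve covers the $y$-line with the following ramification over $0,1,\infty$:
\[
[5],\ [2,1,1,1],\ [4,1]\qquad\text{or}\qquad[3,1],\ [2,1,1],\ [4].
\]
Both curves have genus zero. Place the three points over $y=0,\infty$ at $u=0,1,\infty$, in the appropriate order. The covering maps become $1/y=c\,u^4(1-u)$ and $y=c\,u^3(1-u)$, and the branching over $y=1$ fixes $c$. Thus all solutions of the two equations are congruence functions.

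Finally, $y\in256q(1+q\,\Q[[q]])$. The first equation reads $u^4(u-1)=-5^{-5}q^{-1}(1+O(q))$, so it has a solution with $1/u\in\Q[[q^{1/5}]]$. The second has a solution in $1+q\,\Q[[q]]$.
\end{proof}

\begin{proposition}\label{twelve}
The form $\Omega$ is visible on each conifold fibre other than $X_{6,6}$.
\end{proposition}

\begin{proof}
Leave $X_{6,2}$ aside at first. By (V1) and Proposition~\ref{pencil}, it is enough to solve \eqref{basemap} with $u\in\cF$, and with $\sqrt{1-u}\in\cF$ in the twisted rows.

Suppose the last block is $(1,1)$, $(2,2)$ or $(2,1)$. By \eqref{haupt} we have $1/y=[h_N^{1/2}]^2/4$, so we take $G=h_N^{1/2}$ in \eqref{subst}. The required values of $g$ are $h_N^{1/2}$ for $N=2,3,4$, together with $h_2^{1/4}$, $h_2^{1/6}$ and $h_3^{1/6}$. Each is an eta quotient times the square root of an integer, so it lies in $\cF$. This settles eight families.

For $X_5$ and $X_{10}$ use Lemma~\ref{covers}. The root $\sqrt{1-u}$ lies in $\cF$ because $1-u=256/(3125u^4y)$ and $\sqrt y=2h_2^{1/2}/(1+h_2)\in\cF$.

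For $X_8$ use the second substitution in \eqref{subst}, which gives $\sigma_{4,4}(u)=[g^2]^4/16$. Let $\varkappa=\theta_2(q)^2/\theta_3(q)^2$ be the Legendre modulus with nome $q$. Then $h_2=4\varkappa^2/(1-\varkappa^2)^2$. Put
\begin{equation}\label{level8}
g=\Bigl(\frac{\varkappa(1+\varkappa)}{1-\varkappa}\Bigr)^{1/4}
=\sqrt2\,\frac{\eta(\tau)^4\eta(4\tau)^2}{\eta(\tau/2)^2\eta(2\tau)^4}\in\cF .
\end{equation}
The second expression follows from Jacobi's products and the identity $\theta_3(q)^2\pm\theta_2(q)^2=\theta_3(\pm q^{1/2})^2$. Now $[g^2]^2=(1+\varkappa^2)^2/(\varkappa(1-\varkappa^2))$, so
\[
\frac{[g^2]^4}{16}=\frac{(1+\varkappa^2)^4}{16\varkappa^2(1-\varkappa^2)^2}=\frac1y .
\]

For $X_{6,2}$ we change the fibration. Let $u_1,V_2,u_3,V_4$ be the original variables of the blocks $(1,1),(1,1),(2,1),(3,3)$. The involution $(V_2,V_4)\mapsto(-V_2,-V_4)$ fixes $\Omega$. Its invariants are generated by $r=V_4/V_2$ and
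\begin{gather*}
x_1=(1-V_4^2)u_3u_1,\qquad x_2=(1-V_4^2)u_3(1-u_1),\\
x_3=(1-V_4^2)(1-u_3),\qquad x_4=1-V_2^2 .
\end{gather*}
They satisfy $27x_1x_2x_3x_4=1$ and $x_1+x_2+x_3-r^2x_4=1-r^2$. Put $u=1/(1-r^2)$ and $x'=(ux_1,ux_2,ux_3,-r^2ux_4)$. Then
\[
\sum_ix_i'=1,\qquad 256\prod_ix_i'=-\tfrac{256}{27}r^2u^4=\sigma_{3,1}(u).
\]
Splitting this sum into two pairs identifies the fibre with $K_2(y)$, where $y=\sigma_{3,1}(u)$. By Lemma~\ref{covers} we may take $u\in\cF$, and then $r=\sqrt{-27y}/(16u^2)\in\cF$. So $\Omega$ descends to a visible form on the quotient, and (V1) applies.
\end{proof}

\subsection{The fibre $X_{6,6}$ and the three attractors}

The four remaining threefolds are handled on covers of a single symmetric threefold,
\[
\cZ\colon\ [x_1]+[x_2]+[x_3]+[x_4]=0\qquad\text{in }\mathbb G_m^4 .
\]
Let $\Omega_0=\bigwedge_id\log x_i\big/d\bigl(\sum_i[x_i]\bigr)$. For $\mu\in\Q^4$ and $n$ sufficiently divisible, $\Omega_\mu=x^\mu\Omega_0$ is a rational form on the inverse image $\cZ_n$ of $\cZ$ under the $n$th power map. The \emph{type} of $\mu$ is the multiset of the nonzero numbers $|\mu_i|$.

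\begin{lemma}\label{type}
Let $\phi\ne0$ be a holomorphic form on $\cZ_n$. Suppose it is a linear combination of forms $\Omega_\mu$ of one type, with $\sum_i|\mu_i|<1$. Then every $\Omega_\mu$ of that type is holomorphic, and whether $\phi$ is visible depends only on the type.
\end{lemma}

\begin{proof}
The multiplications by roots of unity that lie over $x\mapsto\pm x$ form a finite abelian group acting on $\cZ_n$. Each $\Omega_\mu$ is an eigenform. Two of them have the same character only if $\mu-\mu'$ is an integer vector with even coordinate sum. Under the stated bound this forces $\mu=\mu'$. So the terms of $\phi$ are its eigencomponents, and they are holomorphic. Permutations and inversions of the coordinates act transitively, up to sign, on the $\Omega_\mu$ of one type. Apply (V2) and (V1).
\end{proof}

\begin{lemma}\label{pullbacks}
For each threefold below there is a dominant rational map over $\Qab$ from $\cZ_n$ to the threefold, or to its quotient by an involution fixing $\Omega$. The pullback of $\Omega$ is a combination of forms $\Omega_\mu$ of the stated type.
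\[
\begin{array}{cccccc}
X_{6,6}&X_6&X_8&Y_4&Y_3&Y_2\\ \midrule
\{\frac23\}&\{\frac12,\frac16\}&\{\frac12,\frac14\}&\{\frac12\}&\{\frac12,\frac16\}&\{\frac12,\frac14\}
\end{array}
\]
\end{lemma}

\begin{proof}
In each case we introduce four torus coordinates. The $x_i$ will be monomials in them up to sign, so $\cZ_n$ covers the resulting hypersurface when $n$ is sufficiently divisible.

For a block $(1,1)$ we may put $V=(k-k^{-1})/[k]$. Then $1-V^2=4/[k]^2$ and $dV/(1-V^2)=dk/k$. In the three conifold cases this will give
\[
\Psi=(L/R)^2,\qquad R=[k_1][k_2],\qquad \nu\doteq (S/L)\,\nu_0,
\]
where $\nu_0$ is the invariant form of the torus. On the hypersurface $L=R$ we have $d\log\Psi=2\,d(L-R)/L$. Hence $\Omega\doteq S\,\Omega_0$ as soon as $L-R=\sum_i[x_i]$.

For $X_{6,6}$ apply \eqref{twist} to both pairs of blocks, and for $X_6$ apply it to the last pair. This leaves two blocks $(2,1)$ and two blocks $(1,1)$. By \eqref{cheb} we get $L=[g_1^3][g_2^3]$, and we take
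\[
x=(g_1^3g_2^3,\ g_1^3/g_2^3,\ -k_1k_2,\ -k_1/k_2).
\]
For $X_{6,6}$ we have $S=(g_1^2-g_1^{-2})(g_2^2-g_2^{-2})$, whose monomials are $x_1^{\pm2/3}$ and $x_2^{\pm2/3}$. For $X_6$ we have $S=(g_1-g_1^{-1})(g_2^2-g_2^{-2})$, whose monomials are $(x_1^{1/2}x_2^{-1/6})^{\pm1}$ and $(x_1^{-1/6}x_2^{1/2})^{\pm1}$.

For $X_8$ use the second substitution of \eqref{subst} in the block $(4,4)$, and put $V=[l]/[g^2]$ in the block $(2,2)$. Then
\[
L=(1-V^2)[g^2]^2=[g^4]-[l^2],\qquad S=[g]\,(l-l^{-1}).
\]
Take $x=(g^4,-l^2,-k_1k_2,-k_1/k_2)$. The monomials of $S$ are $x_1^{\pm1/4}x_2^{\pm1/2}$, up to constants.

For $Y_N$, write $E_N(s)$ as $\sigma_{a,b}(u)(1-V^2)=s$ and apply \eqref{subst}. Then
\[
[G]^2V^2=[G^2]+2\xi,\qquad \omega_s\doteq\frac{P(g)}{[G]\,V}\,\frac{dg}g .
\]
On the two factors put $\xi=[G_1^2]/[k_1^2]$ and $\xi'=[G_2^2]/[k_2^2]$. The relation $\xi\xi'=-1$ becomes $\sum_i[x_i]=0$ with
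\[
x=(G_1^2G_2^2,\ G_1^2/G_2^2,\ k_1^2k_2^2,\ k_1^2/k_2^2).
\]
Also $[G_1]^2V_1^2=\xi[k_1]^2$ and $[G_2]^2V_2^2=\xi'[k_2]^2$. So setting $[G_1][G_2]V_1V_2=i[k_1][k_2]$ defines a dominant map to the quotient by $(V_1,V_2)\mapsto(-V_1,-V_2)$. In the coordinates $g_1,g_2,k_1$ we find
\[
\Omega\doteq\frac{P(g_1)P(g_2)}{[k_1][k_2]}\,\frac{k_1^2-k_1^{-2}}{[k_1^2]}\,\frac{dg_1\,dg_2\,dk_1}{g_1g_2k_1},
\qquad
\Omega_0\doteq\frac1{[k_1^2](k_2^2-k_2^{-2})}\,\frac{dg_1\,dg_2\,dk_1}{g_1g_2k_1}.
\]
Therefore $\Omega\doteq P(g_1)P(g_2)(k_1-k_1^{-1})(k_2-k_2^{-1})\,\Omega_0$. The factor in $k_1,k_2$ is $[x_3^{1/2}]-[x_4^{1/2}]$. The factor $P(g_1)P(g_2)$ is
\[
1,\qquad [x_1^{1/6}]-[x_2^{1/6}],\qquad [x_1^{1/4}]+[x_2^{1/4}]
\]
for $N=4,3,2$ respectively.
\end{proof}

\begin{proposition}\label{four}
The form $\Omega$ is visible on $X_{6,6}$, $Y_2$, $Y_3$ and $Y_4$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{genus}, \ref{type} and \ref{pullbacks} and (V1), it suffices to exhibit one visible form of each type. The types $\{\frac12,\frac16\}$ and $\{\frac12,\frac14\}$ come from $X_6$ and $X_8$, which are covered by Proposition~\ref{twelve}.

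The holomorphic forms $x_1^{2/3}\Omega_0$ and $x_1^{1/2}\Omega_0$ descend to the cover of $\cZ$ obtained by adjoining $x_1^{1/6}$. This cover is the pullback of the Fermi pencil along $y=-[x_1]$. Take $x_1=-w$, with $w$ as in \eqref{fermi}. Then $x_1^{1/6}$ is a root of unity times an eta quotient, so it lies in $\cF$. Proposition~\ref{pencil} shows that both forms are visible.
\end{proof}

\subsection{Motivic comparison and special values}

\begin{theorem}\label{examples}
Let $X$ be any of the thirteen conifold fibres, or one of $Y_2,Y_3,Y_4$. Then $\Hatt$ is a plane, and its orthogonal projector is algebraic over $\Q$. There are a unique rational newform $f$ of weight four and a unique isomorphism $\Phi\colon M_f\to M_X$ of motives over $\Q$ with $\Phi_{\mathrm{dR}}(\omega_f)=\Omega$. The period comparison \eqref{comparison} holds in every rational marking.
\end{theorem}

\begin{proof}
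We have $h^{3,0}=1$ by Lemma~\ref{genus}, and $\Omega$ is visible by Propositions~\ref{twelve} and \ref{four}. Apply Lemma~\ref{projector} and Theorem~\ref{main}.
\end{proof}

For one of the thirteen families put $\alpha_3=1-\alpha_2$ and $\alpha_4=1-\alpha_1$. Define the Frobenius solutions by
\[
\sum_{j\ge0}F_j(t)\rho^j=\sum_{n\ge0}A(n+\rho)\,t^{n+\rho},\qquad
A(\rho)=\prod_{i=1}^4\frac{\Gamma(\alpha_i+\rho)}{\Gamma(\alpha_i)\Gamma(1+\rho)} .
\]
The series converges at $t=1$.

\begin{corollary}\label{values}
For each of the thirteen families,
\[
F_1(1)\in\Q^\times\,\frac{L(f,3)}{\pi^2},\qquad
F_2(1)\in\Q^\times\,\frac{L(f,\chi_{-4},3)}{\pi},\qquad
F_3(1)\in\Q^\times\,L(f,3).
\]
In particular $L(f,j)/F_j(1)\in\Q$ for $j=1,2,3$.
\end{corollary}

\begin{proof}
On $(\mathbb P^1)^4$ the form $d\log\Psi$ has a nonzero residue along every divisor $u_i\in\{0,1,\infty\}$. So $\Psi$ is locally trivialized near the boundary by flows of vector fields tangent to these divisors. Its only critical point is nondegenerate and lies on $U_1$. Hence $U_t$ is a locally trivial family over $\C\setminus\{0,1\}$, and near $t=1$ it is trivial outside a Milnor ball.

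Put $P_j=F_j/(2\pi i)^j$. The logarithm of the monodromy at $0$ sends $P_j$ to $P_{j-1}$ and kills $P_0$. By \cite[Theorem 1]{CYY}, rewritten in this basis, the monodromy at $1$ fixes $P_1,P_2,P_3$ and acts by
\[
P_0\longmapsto P_0-H^3\,P_3-\tfrac1{12}(c_2\cdot H)\,P_1 .
\]
Here $H^3>0$ and $c_2\cdot H$ are the intersection numbers of the complete intersection. By \eqref{torus}, $(2\pi i)^3P_0$ is a period of $U_t$. These monodromies show that each $(2\pi i)^3P_j$, $j\le3$, is the period of a rational cycle $\gamma_j$. They also show that the vanishing cycle $\delta$ has a nonzero period.

For $j=1,2,3$ the period of $\gamma_j$ is invariant around $t=1$. The Picard--Lefschetz formula then gives $\gamma_j\cdot\delta=0$. So $\gamma_j$ can be moved off the Milnor ball and transported to the smooth locus of $U_1$. Thus $(2\pi i)^{3-j}F_j(1)$ is a period of $\Omega$ on $X$. By Theorem~\ref{examples} it lies in
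\begin{equation}\label{lattice}
\Q\,L(f,3)\oplus\Q\,iL(f,\chi_{-4},3).
\end{equation}

The beta integral gives $A(\rho)=\int_0^1x^\rho\,dm(x)$, where $m$ is the law of a product of four independent beta variables with parameters $(\alpha_i,1-\alpha_i)$. Hence
\[
F_j(1)=\frac1{j!}\int_0^1\frac{(\log x)^j}{1-x}\,dm(x)
\]
is real and nonzero. Separating real and imaginary parts in \eqref{lattice} gives the three inclusions. The numbers $(2\pi i)^{3-j}L(f,j)$ also lie in \eqref{lattice}, and $L(f,j)$ is real. This gives the last assertion.
\end{proof}

\section{Conclusion}\label{conclusion}

The period comparison of \cite{CT} needs only one correspondence with a Kuga--Sato threefold, and that correspondence need not be defined over $\Q$. Congruence K3 fibrations supply it for all thirteen conifold fibres and for three attractors. Since $\Phi$ is an isomorphism of motives over $\Q$, it identifies the quasiperiods as well as the periods. We have not computed the rational constants in Corollary~\ref{values}.

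The comparison for an arbitrary threefold with a rank-two attractor plane remains open. The simplest case that the method misses is the fourteenth hypergeometric operator, with $(\alpha_1,\alpha_2)=(1/12,5/12)$. Its fibration by $K_2$ requires a sixth root of $\varkappa(1+\varkappa)/(1-\varkappa)$ in place of the fourth root \eqref{level8}. That root has unbounded denominators and does not lie in $\cF$. The conjectural attractor of the $(4,3)$ family found in \cite{BKSZ} is also not treated here.

\end{document}
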